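\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\p}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bu}{\mathbf u}
\newcommand{\be}{\mathbf e}
\newcommand{\fm}{\mathfrak m}
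\newcommand{\ff}{\mathfrak f}
\newcommand{\ul}[1]{[\![#1]\!]}
\newcommand{\eps}{\varepsilon}

\title{\bf Local existence of closed MHD contact discontinuities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A contact discontinuity of ideal compressible magnetohydrodynamics (MHD) that encloses a bounded volume is necessarily tangent to the magnetic field somewhere, whereas the known existence theorems require transversality at every point. We prove the local-in-time existence and uniqueness of closed contact discontinuities in three space dimensions when the tangencies are folds. The data are piecewise smooth and compatible, and belong to a non-analytic Gevrey class near the tangency curves. No smallness, symmetry or Rayleigh-Taylor sign condition is imposed. The pressure, the velocity and the magnetic field are H\"older continuous with exponent $1/2$. This exponent is optimal: a layer of unbounded current can form immediately.
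\end{abstract}

\section{Introduction}

The flow of an inviscid, perfectly conducting polytropic gas is governed by the conservation laws
\begin{equation}\label{mhd}
\left\{
\begin{array}{l}
\p_t\rho+\dv(\rho v)=0,\qquad \p_t(\rho v)+\dv(\rho v\otimes v-H\otimes H)+\nabla q=0,\\[4pt]
\p_tH-\nabla\times(v\times H)=0,\qquad \dv H=0,\\[4pt]
\p_t\bigl(\frac12\rho|v|^2+\frac p{\gamma-1}+\frac12|H|^2\bigr)+\dv\bigl((\frac12\rho|v|^2+\frac{\gamma p}{\gamma-1})v+H\times(v\times H)\bigr)=0 .
\end{array}\right.
\end{equation}
Here $v,H\in\R^3$ are the velocity and the magnetic field, $p>0$ is the pressure, $q=p+\frac12|H|^2$ and $\gamma>1$. The density is $\rho=mp^{1/\gamma}$, where $m$ is a positive constant times $e^{-S/\gamma}$ and $S$ is the entropy. We write $U=(p,v,H,S)$ and denote points of $\R^3$ by $P$. With $\tau=p^{-1/\gamma}$, $G=\tau H$ and $D=\p_t+v\cdot\nabla$, smooth solutions satisfy
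\begin{equation}\label{nc}
mDv+\tau\nabla q=G\cdot\nabla H,\qquad DG=G\cdot\nabla v,\qquad D\tau=\tau\dv v,\qquad Dm=0 .
\end{equation}
We will use that $(H,-q)$ is the gradient of the strictly convex function
\begin{equation}\label{W}
\cW(G,\tau)=\frac{|G|^2}{2\tau}+\frac{\tau^{1-\gamma}}{\gamma-1}.
\end{equation}

A \emph{contact discontinuity} is a surface $\Gamma(t)$, with unit normal $N$, which moves with the fluid and on which
\begin{equation}\label{jump}
[p]=0,\qquad [v]=0,\qquad [H]=0,
\end{equation}
while $\rho$ and $S$ may jump. Morando, Trakhinin and Trebeschi proved the well-posedness of the linearized problem \cite{MTT1} and then of the nonlinear problem \cite{MTT2} for 2D flows, under the Rayleigh-Taylor sign condition on $[\p p/\p N]$. Trakhinin and Wang \cite{TW} treated 2D and 3D flows with surface tension. Wang and Xin \cite{WX} proved existence and uniqueness in Sobolev spaces in 2D and 3D, with neither surface tension nor a sign condition.

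All these results assume that $|H\cdot N|$ is bounded away from zero. However, $\dv H=0$ gives $\int_\Gamma H\cdot N=0$ on every closed surface. Hence none of them applies to a bounded cloud, a bubble or the ejecta of a supernova, although such objects are a main motivation for the problem (see \cite{MTT1}). Where $H\cdot N$ changes sign, the rank of the boundary matrix changes. This is a known obstacle even for a fixed wall, see \cite{Se} and its references. For the related vortex patch problem in 2D incompressible MHD, the theory of \cite{Hm} assumes that the field is tangent to the whole boundary of the patch. To our knowledge, no existence theorem for closed contact discontinuities crossed by the magnetic field is available.

In this paper we prove such a theorem. Our assumptions on the initial data are as follows.
\begin{itemize}
\item[(H1)] $\Gamma_0$ is a compact $C^\infty$ surface separating $\R^3$ into open sets $\Omega_0^\pm$. The function $U_0$ is $C^\infty$ up to $\Gamma_0$ from either side and constant outside a ball, $p_0>0$ and $\dv H_0=0$. The usual compatibility conditions hold: the derivatives $D^k(p,v,H)|_{t=0}$, $k\ge0$, computed from \eqref{nc} on the two sides, agree on $\Gamma_0$.
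\item[(H2)] Let $\ff$ be a defining function of $\Gamma_0$ and $\cC=\{H_0\cdot\nabla\ff=0\}\cap\Gamma_0$. Then $(H_0\cdot\nabla)^2\ff\neq0$ on $\cC$.
\item[(H3)] Near $\cC$, the surface $\Gamma_0$ and the restrictions $U_0^\pm$ of $U_0$ to $\overline{\Omega_0^\pm}$ are of Gevrey class $s$, that is, their derivatives of order $n$ are bounded by $C^{n+1}n!^s$.
\end{itemize}
Condition (H2) says that the tangencies are folds. It is an open condition, and it makes $\cC$ a finite union of closed curves. It holds, for instance, for any positively curved surface in a nearly uniform field. In (H3), $s>1$ is an absolute constant. Thus the data need not be analytic, and a cloud at rest that is hit by a compactly supported wave is covered.

Theorem \ref{t1} below states that such data launch a unique local solution with $(p,v,H)\in C^{1/2}$. Theorem \ref{t2} shows that $1/2$ cannot be improved, even on one side of $\Gamma(t)$. The reason is geometric. A field line at distance $|x|$ from a grazing line crosses the cloud along a chord of length $\sim\sqrt{|x|}$, so the waves that travel along it depend on $x$ like $\sqrt{|x|}$. A similar mechanism is familiar in solar physics for field lines that touch the photosphere \cite{TPD}. We therefore have to solve a quasilinear free boundary problem below the Lipschitz threshold, with a new singular surface that is tangent to the free boundary.

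We use coordinates in which both the discontinuity and a family of magnetic flux surfaces are fixed. In these coordinates the solution is smooth in time and along $\cC$, and the tangential components are never differentiated across the flux surfaces in the equations. The linearized system then splits into an elliptic part and a family of hyperbolic systems on the flux surfaces. All the singular terms lose less than one derivative, which the Gevrey regularity absorbs.

Several tools are borrowed. We use Alinhac's good unknown \cite{Al} and a multiplier related to Trakhinin's secondary symmetrization \cite{T05}. The exchange of Gevrey regularity for H\"older coefficients goes back to \cite{CDS}, and we use Newton's method with a decreasing radius in the manner of Kolmogorov and Moser \cite{Mo}. Away from $\cC$ we rely on the theorem of \cite{WX}. The gluing combines the relative energy \cite{Daf} with the observation in \cite{WX} that a transversal field controls the trace of the displacement.

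We have not optimized $s$. The square-root shear suggests Kelvin-Helmholtz growth rates of order $|k|^{1/2}$ at wave number $k$, so we expect that (H3) cannot simply be dropped, but we do not prove this. Tangencies of higher order are also left open.

The paper is organized as follows. In Section \ref{s2} we reduce the problem near $\cC$ to a fixed domain. In Section \ref{s3} we linearize it and state the main results. Section \ref{s4} contains the a priori estimates, and Section \ref{s5} the well-posedness of the linearized problem. Theorems \ref{t1} and \ref{t2} are proved in Sections \ref{s6} and \ref{s7}.

\section{Reduced nonlinear problem in a fixed domain}\label{s2}

``Gevrey'' always means Gevrey of class $s$. This class is stable under composition, implicit functions and flows of vector fields. We also use Whitney's theorem in this class \cite{Br}: a jet on a compact set which satisfies the Gevrey estimates extends to a Gevrey function. In particular, we extend $U_0^\pm$ across $\Gamma_0$. A function is called \emph{flat} if it vanishes to infinite order at $t=0$. We write $\T=\R/2\pi\mathbb Z$.

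\subsection{Lagrangian labels}

Fix a component of $\cC$. Renaming the sides if necessary, we assume that $\ff<0$ in $\Omega_0^+$ and $(H_0\cdot\nabla)^2\ff>0$ on this component. The surface $\{G_0^+\cdot\nabla\ff=0\}$ is transversal to $G_0^+$. Take on it coordinates $X=\ff$ and $Y\in\T$, and extend them as first integrals of $G_0^+$. If $\tilde Z$ is the time along $G_0^+$ measured from this surface, then $\ff=X+k\tilde Z^2$ with a function $k>0$. With $Z=\sqrt k\,\tilde Z$ we obtain a Gevrey chart $P=\Xi(X,Y,Z)$ in which
\[
\ff=X+Z^2,\qquad G_0^+=c(X,Y,Z)\,\p_Z,\qquad c>0 .
\]
In this chart we give the labels $(x,a,b)$ to the particle $\Lambda_0(x,a,b)$ defined by
\[
\p_b\Lambda_0=G_0(\Lambda_0)/c(x,a,b),\qquad \Lambda_0(x,a,0)=(x,a,0).
\]
Then $\Lambda_0$ is the identity on $\{x+b^2\le0\}$. Since $G_0-G_0^+=O(\ff)$, a trajectory that has left this set does not return to it. Put $x_\pm=\max\{\pm x,0\}$ and
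\[
\varsigma(x,b)=\max\{-\sqrt{x_-},\min\{b,\sqrt{x_-}\}\}.
\]
On $\{x+b^2\ge0\}$ we have $\Lambda_0=\Lambda^-(x,a,b;\varsigma)$, where the Gevrey function $\Lambda^-$ is the trajectory of $G_0^-/c$ through $(x,a,\varsigma)$ at $b=\varsigma$. Since $G_0^-=G_0^+$ on $\Gamma_0$, we have $\p_\varsigma\Lambda^-=0$ when $x=-\varsigma^2$. Hence $\Lambda_0\in C^1$ and $\nabla\Lambda_0=I$ on $\Gamma_0$.

We say that a function is of \emph{class $\cG$} if, on either side of $\{x+b^2=0\}$, it is a Gevrey function of $t,x,a,b,x_+$ and $\varsigma$. Thus $\Lambda_0$, $\nabla\Lambda_0$ and $m$ are of class $\cG$. We write $m=m^\pm(x,a,b,\varsigma)$. Since $\dv H_0=0$,
\begin{equation}\label{vol}
\tau^{-1}dP=\frac{\varpi(x,a)}{c(x,a,b)}\,dx\,da\,db
\end{equation}
at $t=0$, with $\varpi>0$ independent of $b$. Evaluating at $b=0$ shows that $\varpi$ is a Gevrey function of $(x,x_+,a)$. By \eqref{nc}, the relations \eqref{vol} and $G\cdot\nabla=c\,\p_b$ must persist for $t>0$.

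\subsection{Straightening of the discontinuity and the flux surfaces}

Let $\delta>0$ be small, and let $\chi_0(\cdot/1)$ denote the $\delta$-dilate of a fixed even Gevrey cut-off, so that $0\le\chi_0\le1$, $\chi_0=1$ on $[-2\delta,2\delta]$ and $\chi_0$ is supported in $(-3\delta,3\delta)$. Set
\[
\chi=\chi_0(x)\chi_0(z),\qquad \chi_1(x)=\chi_0(8x),\qquad Q=\{|x|<\delta,\ |z|<\delta\}.
\]
Let $z_0(y)$ be the $Z$-component of $v_0$ at $\Xi(0,y,0)$. We keep the label $x$ as an independent variable and describe the plasma by
\begin{equation}\label{change}
P=\Phi(t,x,y,z)=\Xi(X,y,Z),\qquad Z=z+tz_0(y)+\chi_1(x)\varphi(t,y,z).
\end{equation}
The unknowns are $\bu=(\Theta,\varphi,\beta,q)$, where $\Theta=(X,a,b)$ and $\beta\in\R^3$ stands for $\Theta_z/Z_z$. The front function $\varphi$ is determined by the requirement
\begin{equation}\label{gauge}
b=z\quad\text{on }\Gamma_*=\{x=-\min(z^2,9\delta^2)\}.
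\end{equation}
Note that $\chi_1=1$ on $\Gamma_*$. For small $z$ the discontinuity is now the fixed parabola $x=-z^2$, and $\varsigma(x,b)=\varsigma(x,z)$ on its exterior. We use the name ``class $\cG$'' also with $(y,z)$ in place of $(a,b)$.

Put $\p_Z=Z_z^{-1}\p_z$ and
\[
j=a_y\beta_3-b_y\beta_2,\quad \ell=a_y/j,\quad u=-a_t/a_y,\quad \nu=-\beta_2/a_y,\quad w=-\ell(b_t+ub_y).
\]
In terms of $\p_0=\p_t+u\p_y$ and $\p_\parallel=\p_Z+\nu\p_y$, the Lagrangian derivatives are
\begin{equation}\label{fields}
D=\p_0+w\p_\parallel,\qquad \p_b=\ell\p_\parallel,\qquad \p_a=a_y^{-1}\p_y-(b_y/j)\p_\parallel .
\end{equation}
When these operators act on $\Theta$ or $\Phi$, we replace $\p_Z\Theta$ by $\beta$ and $\p_Z\Phi$ by $\beta_1\Xi_X+\Xi_Z$. With this convention we define
\[
v=D\Phi,\qquad G=c\,\p_b\Phi,\qquad R=(\Xi_X,\,-\p_a\Phi,\,-\p_b\Phi).
\]
We determine $\tau$ from $q=-\cW_\tau(G,\tau)$, and set $H=G/\tau$ and $h=\tau\varpi j/(c|\det\nabla\Xi|)$. Then \eqref{vol} reads $X_x-Z_x\beta_1=h$, and
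\[
R^T\nabla q=\bigl(h^{-1}(\p_x-Z_x\p_Z)q,\,-\p_aq,\,-\p_bq\bigr).
\]
Multiplying the first equation in \eqref{nc} by $Z_z(h/\tau)R^T$, we arrive at the system $\mathbb F(\bu)=0$, where
\begin{equation}\label{red}
\mathbb F(\bu)=\begin{pmatrix}
Z_z\bigl\{(h/\tau)R^T(mDv-c\,\p_bH)+\be_1\p_xq+\mathsf g\,\p_yq-\mathsf n\,\p_\parallel q\bigr\}\\[2pt]
\Theta_z-Z_z\beta\\[2pt]
X_x-Z_x\beta_1-h
\end{pmatrix}.
\end{equation}
Here $\be_1=(1,0,0)$, $\mathsf g=(\nu Z_x,-h/a_y,0)$ and $\mathsf n=(Z_x,-hb_y/j,h\ell)$.

This reduction can be reversed at low regularity. Suppose that $\mathbb F(\bu)=0$, that $\Phi$ is bi-Lipschitz, that $(t,y,z)\mapsto(t,a,b)$ is bi-Lipschitz uniformly in $x$, and that $(p,v,H)\in C^0\cap W^{1,1}$. The space-time forms $\varpi\,dx\wedge da$ and $g(x,a,b)\,dx\wedge da\wedge db$, with $g$ bounded, contain no $x$-derivatives of $a,b$. They have bounded coefficients and are closed. The first gives the induction equation and $\dv H=0$. The second gives the conservation of $\tau^{-1}$, $\rho$ and $\rho S$. The chain rule in $W^{1,1}\cap L^\infty$ then gives the conservation of momentum and energy. So we obtain a weak solution of \eqref{mhd}, \eqref{jump}, which we say is \emph{generated} by $\bu$.

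We extend \eqref{red} to $(x,z)\in\T^2$ as follows. The functions $\Theta-(x,y,z)$, $\varphi$, $\beta$, $q$ are periodic. In the arguments of $\Xi$ and its derivatives, and of $c,\varpi,m^\pm$, we replace $x,z,x_+,\varsigma(x,z)$ by their products with $\chi$. For example, $b$ is replaced by $\chi z+(b-z)$. Finally,
\[
m=m^-+\iota\,(m^+-m^-),\qquad \iota=\chi\mathbf 1_{\{x+z^2<0\}}.
\]
Nothing changes where $\chi=1$. Let $V$ be the list
\[
y,\ \ \chi x,\ \chi z,\ \chi x_+,\ \chi\varsigma,\ \ \Theta-(x,y,z),\ Z-z,\ \ \Theta_t,\ \Theta_y,\ Z_t,\ Z_y,\ Z_x,\ \ \beta,\ q,\ \ \iota b_t,\ \iota b_y .
\]
Its entries are continuous, because $b_t=b_y=0$ on $\Gamma_*$. The first line of \eqref{red} has the form
\begin{equation}\label{struct}
Z_z\be_1\p_xq+Z_z(B^t\p_t+B^y\p_y)\mathsf U+B^z\p_z\mathsf U,\qquad \mathsf U=(v,H,q).
\end{equation}
Here $\mathsf U$ and $B^z$ are Gevrey functions of $V$, since $m$ enters $B^z$ only through $mw$. The matrices $B^t,B^y$ have the form $\Psi_0(V)+\iota\Psi_1(V)$ with $\Psi_0,\Psi_1$ Gevrey.

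\subsection{Approximate solution}

\begin{lemma}\label{lapp}
For $|x|,|z|\le3\delta$ and small $t$ there is a function $\bu^{\rm loc}$ which satisfies \eqref{gauge}, generates the initial data and the initial labels, and solves the unmodified system \eqref{red} up to a flat error in the first line. Its component $\varphi$ is Gevrey. The functions $\Theta$, $\nabla_{t,x,y,z}\Theta$, $\beta$, $q$ are continuous and of class $\cG$, and $\p_xq$, $\p_x\beta_1$ are of class $\cG$. At $t=0$ we have $\varphi=0$, $\varphi_t=O(|z|)$ and $\Theta-(x,y,z)=O(x^2+z^2)$.
\end{lemma}

\begin{proof}
Let $\eta^\pm=\sum\eta_k^\pm(P)t^k/k!$ be the formal flow maps on the two sides. In Lagrangian variables, $(p,v,H,m,\nabla\eta)$ satisfies a first order system with analytic coefficients. Each derivative of order $n$ of its formal solution at $t=0$ is a universal polynomial in derivatives of the data, whose orders $n_i$ add up to $n$ in every monomial. Cauchy's majorant method and the inequality $\prod n_i!\le n!$ show that the series satisfies the Gevrey estimates. So we can realize $\eta^\pm$ as Gevrey functions.

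By (H1), $[\eta_k]=0$ and $[G_0\cdot\nabla\eta_k]=0$ on $\Gamma_0$. Hence $[\nabla\eta_k]=0$ off $\cC$, and by continuity everywhere. Subtracting from $\eta^+$ a function $g_0+\ff g_1$ with $g_0,g_1$ flat and Gevrey, we make $\eta$ of class $C^1$ across $\Gamma_0$. Define $\tau=\tau_0\det\nabla\eta$, $G=\nabla\eta\,G_0$ and $q=-\cW_\tau(G,\tau)$. These functions are continuous and piecewise Gevrey in $(t,P)$, and only the momentum equation has an error, which is flat.

Composing with $\Lambda_0$, we obtain the position $(X,Y,Z)$ as a $C^1$ function of $(t,x,a,b)$ which is of class $\cG$ together with its gradient. Define $z+tz_0(y)+\varphi(t,y,z)$ as the value of $Z$ at the point with $x=-z^2$, $b=z$, $Y=y$. Then solve $Y=y$ and the second equation in \eqref{change} for $(a,b)$. The implicit function theorem, applied on each side with $\varsigma$ as a parameter, gives the stated regularity. For $\beta_1$ we use $\p_x(Z_z\beta_1)=\p_zX_x$. The last assertion follows from the choice of $z_0$ and from $\nabla\Lambda_0-I=O(|x|+|b|)$.
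\end{proof}

We cut off $\bu^{\rm loc}$ as follows. Let
\[
\Theta^0=(x,y,z)+t\,\Theta_t^{\rm loc}(0,0,y,0),\qquad \beta^0=(0,0,1),\qquad q^0=q^{\rm loc}(0,0,y,0).
\]
Define $\bu^a$ by $\Theta^a=\Theta^0+\chi(\Theta^{\rm loc}-\Theta^0)$, the same formula for $\beta$ and $q$, and $\varphi^a=\chi_0(z)\varphi^{\rm loc}$. Then $\bu^a$ satisfies \eqref{gauge}. We will solve, on $(x,z)\in\T^2$,
\begin{equation}\label{torus}
\mathbb F(\bu)=\mathbf f^a:=\bigl(1-\chi(2x,2z)\bigr)\mathbb F(\bu^a),\qquad \bu-\bu^a\ \text{flat}.
\end{equation}
Note that $\mathbf f^a=0$ in $Q$, and that $\mathbb F(\bu^a)-\mathbf f^a$ is flat.

\section{Linearized problem and main results}\label{s3}

\subsection{Function spaces}

Let $\eps>0$ be a small absolute constant and $s=1/(1-\eps)$. Let $K$ be large, and $t\in[0,1/K]$. \emph{In all norms we first take the $L^2$ norm in $(t,y)$, and then the norm in $(x,z)$.} We write
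\[
\Delta f=f(x)-f(x'),\qquad d=\Bigl|\int_{x'}^x|\xi|^{-1/2}d\xi\Bigr|\lesssim|x-x'|^{1/2},\qquad [f]_E=\sup_{x\ne x'}\frac{\|\Delta f\|_E}{d},
\]
where the integral is over the shorter arc of $\T=[-\pi,\pi]$. For a parameter $\lambda\ge1$, the spaces $H^{\pm1}=H^{\pm1}(\T_z)$ carry the norms $\|(1-\lambda^{-2}\p_z^2)^{\pm1/2}f\|_{L^2_z}$, so that
\begin{equation}\label{sob}
\|f\|_{L^\infty_z}\lesssim\lambda^{1/2}\|f\|_{H^1},\qquad \|f\|_{H^{-1}}\lesssim\lambda^{1/2}\|f\|_{L^1_z}.
\end{equation}
We put $\cN=L^\infty_xL^2_z$, $\cH=C^\eps_xL^2_z$ and
\begin{align*}
\|f\|_\cA&=\|f\|_\cH+\lambda^{-1}\bigl(\|f_z\|_\cH+[f]_{L^2_z}\bigr),&
\|f\|_\cB&=\|f\|_\cH+\lambda^{-1}[f]_{H^{-1}},\\
\|f\|_\cL&=\|f\|_{L^\infty}+\lambda^{-1}\bigl(\|f_z\|_{L^\infty}+[f]_{L^\infty_z}\bigr),&
\|f\|_\cR&=\|f\|_{C^\eps_xL^\infty_z}+\lambda^{-1}[f]_{L^2_z},
\end{align*}
and $\|f\|_\cP=\|f\|_\cA+\|f_z\|_\cR$. Note that $\cP\subset\cL$. A superscript $\flat$ denotes the second and third components of a vector. The affine space $\cX$ of unknowns is defined by \eqref{gauge} and
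\[
\Theta-(x,y,z)\in\cP,\qquad \varphi\in\cL,\qquad \beta,q\in\cA,\qquad \p_x(X,\beta_1,q)\in\cH .
\]
The space $\cY$ of source terms $\mathbf f=(f,r,r_0)$ is defined by
\[
f_1,\ r_0,\ \vartheta:=\p_xr_1-\p_zr_0\in\cH,\qquad f^\flat\in\cB,\qquad r\in\cR .
\]

For $\alpha\in\mathbb N^2$, $n=|\alpha|$ and a radius $\varrho\in[1,2]$, let
\[
f_\alpha=\frac{\varrho^ne^{-Knt}}{K^nn!^s}\,\p_{t,y}^\alpha f,\qquad \lambda_\alpha=K(n+1)^s,\qquad \mu_\alpha=K(n+1)\ge\lambda_\alpha^{1-\eps}.
\]
For each of the norms above we set $\|f\|_{E,k}=\sup_\alpha\lambda_\alpha^k\|f_\alpha\|_E$, where $\lambda=\lambda_\alpha$ in $\|\cdot\|_E$. The index $k$ ranges over $[-20,20]$ and is usually omitted. The symbol $\|\lambda^jf\|_E$ means $\|f\|_{E,k+j}$, and powers of $\mu$ are used in the same way. For example, $\|\p_{t,y}f\|_E\lesssim\|\lambda f\|_E$.

Implicit constants may depend on the data and on $\delta$, but not on $K$ or $\varrho$. We write $\preceq$ for an inequality $\lesssim$ in which \emph{the index on the right is raised by an absolute multiple of $\eps$}. Only finitely many such inequalities are combined, and $\eps$ is fixed so small that the total loss is below $1/16$. We choose $\delta$ small first, and then $K$ large.

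For coefficients we use the same norms with $\lambda=1$ and with the supremum in $(t,y)$ in place of the $L^2$ norm. We denote them by $\|\cdot\|'_E$. A function $A$ is an \emph{$E$-multiplier} if
\[
\|A\|'_E\lesssim1,\qquad \sum_{\alpha\neq0}(n+1)^{60}\|A_\alpha\|'_E\lesssim1/K .
\]
By the Leibniz rule,
\[
|(Af)_\alpha|\le\sum_{\alpha'\le\alpha}\binom n{n'}^{1-s}|A_{\alpha'}||f_{\alpha-\alpha'}|,\qquad n'=|\alpha'|,
\]
and $\lambda_\alpha\le(n'+1)^s\lambda_{\alpha-\alpha'}$. So every bilinear estimate in $(x,z)$ with a multiplier carries over to the norms $\|\cdot\|_{E,k}$.

A Gevrey function of $\cA$-multipliers is an $\cA$-multiplier. Indeed, $\cA$ is an algebra, and in Fa\`a di Bruno's formula the inequality $i!\,n_1!\cdots n_i!\le(n_1+\dots+n_i)!$, valid for $n_1,\dots,n_i\ge1$, bounds the terms with $i$ factors by $(C/K)^i$. The same is true for $\cP$.

Let $\cM$ be the class of $L^\infty$-multipliers $\fm$ which are also multipliers for the seminorm $[\,\cdot\,]_{L^1_z}$. It is closed under products, and contains $\iota$ and all $\cA$-multipliers. From now on $A$ denotes any $\cA$-multiplier and $\fm$ any element of $\cM$. Since $\|\Delta\fm\|_{L^2_z}\lesssim d^{1/2}$, inequalities \eqref{sob} give
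\begin{equation}\label{dm}
\|\Delta\fm\,f\|_{H^{-1}}\lesssim\min\{1,(\lambda d)^{1/2}\}\|f\|_{L^2_z}\lesssim\lambda^{2\eps}|x-x'|^\eps\|f\|_{L^2_z},\qquad
\|\Delta\fm\,f\|_{H^{-1}}\lesssim\lambda d\|f\|_{H^1}.
\end{equation}

\begin{lemma}\label{lprod}
Multiplication by $A$ is bounded on $\cA$ and on $\cB$, and $\|f_z\|_\cB\lesssim\|\lambda f\|_\cA$. Moreover,
\[
\|\fm f\|_\cB\preceq\min\{\|f\|_\cA,\|f\|_\cL\},\qquad \|A_zf\|_\cB\preceq\min\{\|\lambda^{1/2}f\|_\cA,\|f\|_\cL\},
\]
and $\|\fm\chi_1\varphi_z\|_\cB\lesssim\|\lambda\varphi\|_\cL$ if $\varphi$ is independent of $x$. The estimate for $\fm f$ in $\cH$ needs only $f\in\cH\cap L^\infty_xH^1$.
\end{lemma}

\begin{proof}
The first assertions follow from \eqref{sob}, because $A$ is a multiplier on $H^{\pm1}$. For $\fm f$ we use \eqref{dm} and $\|\Delta\fm f\|_{L^2_z}\lesssim\min\{\|f\|_{L^2_z},d^{1/2}\|f\|_{L^\infty_z}\}$. This also proves the last two assertions. For $A_zf$ the bound in $\cH$ follows from \eqref{sob}. For the seminorm we write
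\[
\Delta(A_zf)=\p_z(\Delta A\,f)-\Delta A\,f_z+A_z\Delta f .
\]
In $H^{-1}$ each term is $\lesssim\lambda^{3/2}d\|f\|_\cA$, and also $\lesssim\lambda d\|f\|_\cL$.
\end{proof}

\subsection{Basic state}

A \emph{basic state} is a function $\bu=\bu^a+\tilde\bu\in\cX$ with $\tilde\bu$ flat and
\begin{equation}\label{basic}
\|\tilde\bu\|_{*,\varrho}:=\sum_\alpha\lambda_\alpha^{100}\|\tilde\bu_\alpha\|'_\cX\le1 .
\end{equation}
Functions of class $\cG$ lie in $\cH$, since $\|\Delta\iota\|_{L^2_z}\lesssim|x-x'|^{1/4}$. Continuous functions of class $\cG$ lie in $\cA\cap\cL$. Hence $\bu^a$ is a Gevrey function of $(t,y)$ with values in $\cX$. For a basic state the entries of $V$ are therefore $\cA$-multipliers. For $\iota b_t$ and $\iota b_y$ this uses $b-z\in\cP$ and \eqref{gauge}. Also $Z_z\in\cM$, and $u$ is a $\cP$-multiplier, so that $u_z\in\cM$ and $|x|^{1/2}u_x$ is an $L^\infty$-multiplier. By \eqref{struct} and Lemma \ref{lprod}, $\mathbb F(\bu)\in\cY$. Note here that $\vartheta=\p_z(Z_x\beta_1+h)-\p_x(Z_z\beta_1)$.

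Let $V^0(y)$ be the value of $V$ at $t=x=z=0$. At $t=0$, each entry of $V-V^0$ is a sum of products of cut-offs at scale $\delta$ with continuous functions of class $\cG$ that vanish at $x=z=0$. Such a product is $O(\delta)$. Its $z$-derivative is $O(\delta^{1/2})$ in $\cN$ and $O(1)$ in $C^{1/4}_xL^2_z$. Interpolating, and taking $K$ large, we get
\begin{equation}\label{small}
\|V-V^0\|'_{L^\infty}\le C_0\delta,\qquad \|V-V^0\|'_\cH+\|\p_zV\|'_\cH\le C_0\delta^{1/4},
\end{equation}
with $C_0$ independent of $\delta$. In particular $w=O(\delta)$ and $\beta_3=1+O(\delta)$. Moreover, $Z_z-1$ and its $x$-derivatives are $O(1/K)$.

\subsection{Linearized problem}

Let $\bu'=(\Theta',\varphi',\beta',q')$ be a perturbation of a basic state, and $Z'=\chi_1\varphi'$. Following \cite{Al} we introduce the good unknown $\psi=\Theta'-\beta Z'$, and we set
\[
\kappa=\p_0\psi,\qquad \theta=\beta'+\nu\psi_y .
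\]
Consider the quadratic form in $(\kappa,\theta,\zeta)\in\R^3\times\R^3\times\R$
\[
\cQ=\frac h{2\tau}\Bigl\{m|R(\kappa+w\theta)|^2-\cW''\bigl[c\ell R\theta,\ (\tau/h)(\zeta-\mathsf n\cdot\theta)\bigr]\Bigr\},
\]
where $\cW''[\,\cdot\,]$ is the Hessian form of \eqref{W} at the basic state. Since $w$ is small, $\cQ$ is strictly convex in $\kappa$ and strictly concave in $(\theta,\zeta)$. We define $\pi,\sigma,\zeta$ in terms of $(\kappa,\theta,q')$ by
\begin{equation}\label{const}
(\pi,\sigma,q')=(\cQ_\kappa,\cQ_\theta,\cQ_\zeta).
\end{equation}
By a Legendre transformation in $(\theta,\zeta)$, the map $(\kappa,\sigma,q')\mapsto(\pi,-\theta,-\zeta)$ is symmetric and positive definite. Its entries are in $\cM$. Those which give $\theta$ and $\zeta$ are $\cA$-multipliers, because they contain $m$ only through $mw$. The \emph{principal system} is
\begin{align}
Z_z(\p_0\pi+\nu\sigma_y+\mathsf g\,q'_y)+\sigma_z+\be_1\p_x(Z_zq')&=f,\label{m1}\\
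\psi_z+Z_z(\nu\psi_y-\theta)&=r,\label{m2}\\
\p_x\psi_1+\mathsf g\cdot\psi_y-\zeta&=r_0 .\label{m3}
\end{align}

Below, $\cO$ denotes any sum of terms $A\psi_i$ and $AZ'$. The symbol $V'$ denotes any component of
\[
\beta',\ q',\ \psi,\ \psi_t,\ \psi_y\qquad\text{or of}\qquad Z',\ Z'_t,\ Z'_y,\ Z'_x,\ \iota b'_t,\ \iota b'_y .
\]

\begin{lemma}\label{llin}
The linearized equation $\mathbb F'(\bu)\bu'=(f,r,r_0)$ is the system \eqref{m1}--\eqref{m3} with the right-hand sides
\[
f+f^\sharp,\qquad r-\beta_zZ',\qquad r_0-\p_x\beta_1\,Z'+\cO .
\]
Here $f^\sharp$ is a sum of $\be_1(Z_{xz}q'-Z'_zq_x)$ and of terms of the forms
\begin{equation}\label{rem}
\fm Z'_z,\qquad \fm V',\qquad A\,(\p_zA)\,V',\qquad \fm\,\p_{t,y}\cO,\qquad A\,\p_z\cO .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal V=\mathcal V^t\p_t+\mathcal V^y\p_y+\mathcal V^Z\p_Z$ be $D$ or $\p_b$, and write $\mathcal V\psi$ for $\mathcal V^t\psi_t+\mathcal V^y\psi_y+\mathcal V^Z\beta'$. Let $\mathcal V_1=\mathcal V'+(\mathcal V^tZ'_t+\mathcal V^yZ'_y)\p_Z$. Modulo $\cO$,
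\[
(\mathcal V\Phi)'=\Xi_X\mathcal V\psi_1+\mathcal V_1\Phi,\qquad 0=(\mathcal Va)'=\mathcal V\psi_2+\mathcal V_1a,\qquad 0=(\mathcal Vb)'=\mathcal V\psi_3+\mathcal V_1b .
\]
Since $\mathcal V_1$ has no $t$-component, it equals $-(\mathcal V\psi_2)\p_a-(\mathcal V\psi_3)\p_b$. Hence $(\mathcal V\Phi)'=R\,\mathcal V\psi$. Differentiating $j$ directly, we thus have, modulo $\cO$,
\[
v'=R(\kappa+w\theta),\qquad G'=c\ell R\theta,\qquad j'/j=a_y^{-1}\p_y\psi_2-(b_y/j)\theta_2+\ell\theta_3 .
\]
By \eqref{W}, $(H',-q')$ is the Hessian matrix of $\cW$ applied to $(G',\tau')$. Comparing with \eqref{const}, we find, again modulo $\cO$,
\[
\zeta=\frac h\tau\tau'+\mathsf n\cdot\theta,\qquad \pi=\frac{mh}\tau R^Tv',\qquad \sigma=w\pi-\frac{c\ell h}\tau R^TH'-\mathsf nq' .
\]
Since $h'=h(\tau'/\tau+j'/j)+\cO$, we get $Z_x\beta_1'+h'=\zeta-\mathsf g\cdot\psi_y+\cO$, which gives the third equation. The second is immediate.

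In the first line of \eqref{red}, the terms in which the variation falls on the differentiated $v,H,q$ give the left-hand side of \eqref{m1}, once the coefficients are moved inside the derivatives. By \eqref{struct}, the commutators and the variations of $Z_z,B^t,B^y,B^z$ give the terms listed.
\end{proof}

\subsection{Main results}

For each component of $\cC$ we fix the chart $\Xi$, the labels and a sufficiently small $\delta$ as above. We call a solution of \eqref{mhd}, \eqref{jump} on $[0,T]$ \emph{admissible} if it has the following two properties.
\begin{itemize}
\item[(a)] Near each component of $\cC$ it is generated, for $(x,z)\in Q$, by a solution $\bu$ of \eqref{red}, \eqref{gauge}. This $\bu$ has the initial labels of Section \ref{s2} and is the restriction of a function with $\|\p^\alpha_{t,y}\bu\|'_\cX\le C^{n+1}n!^s$.
\item[(b)] Outside the tubes that correspond to $(x,z)\in\frac12Q$, it is piecewise $C^3$.
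\end{itemize}

\begin{theorem}\label{t1}
There is an absolute constant $s>1$ with the following property. For all data satisfying {\rm(H1)--(H3)} there exist $T>0$ and an admissible weak solution of \eqref{mhd} on $[0,T]\times\R^3$ with these data. It satisfies
\[
(p,v,H)\in C^{1/2}\cap W^{1,r}_{\rm loc}\quad\text{for all }r<2 .
\]
The entropy satisfies $\p_t(\rho S)+\dv(\rho Sv)=0$ and is continuous on either side of a closed Lipschitz surface $\Gamma(t)$ which moves with the fluid. Any other admissible solution with the same data coincides with this one on some interval $[0,T']$, $T'>0$.
\end{theorem}

\begin{theorem}\label{t2}
Let $\Gamma_0$ be the unit sphere, $p_0=1$ and $H_0=\be_3$. Let $S_0$ take two different constant values on the two sides, and let $v_0=\omega_0(|P|)\,\be_3\times P$, where $\omega_0$ is Gevrey, positive on $(1,2)$ and zero elsewhere. These data satisfy {\rm(H1)--(H3)}. There are arbitrarily small times $t>0$ at which, in the exterior of $\Gamma(t)$, the current $\nabla\times H$ is unbounded and $H$ is not H\"older continuous with any exponent greater than $1/2$.
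\end{theorem}

\section{Energy a priori estimate for the principal system}\label{s4}

In this section and the next, all unknowns and source terms are flat. Whenever a term is absorbed into the left-hand side, it either has a lower index $k$ or involves no higher $|\alpha|$. Its finiteness therefore follows by induction on $k$ or on $|\alpha|$.

\subsection{Hyperbolic and elliptic estimates}

We need a uniformly local norm. For a small fixed $c_*>0$ let $\omega=\exp(-c_*\mu_\alpha\operatorname{dist}(x,x_0))$, and put
\[
\ul f=\sup_\alpha\,\sup_{x_0}\ \lambda_\alpha^k\,\mu_\alpha^{1/2}\|\omega f_\alpha\|_{L^2(\T^2)} .
\]
The one-dimensional Sobolev inequality on intervals of length $1/\mu_\alpha$ gives
\begin{equation}\label{ulsob}
\ul f\lesssim\|f\|_\cN,\qquad \|f\|_\cH\preceq\ul f+\ul{\lambda^{-1}f_x}.
\end{equation}

\begin{lemma}\label{lhyp}
Let $A_0\ge c_0>0$ and $A_2$ be symmetric $L^\infty$-multipliers, and let $\mathbb A$ be a linear combination of $\p_x,\p_z$ with constant symmetric matrices. Then the problem
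\[
A_0W_t+A_2W_y+\mathbb AW=F
\]
has a unique solution, and $\|\mu W\|_{L^2}\lesssim\|F\|_{L^2}$. If $\mathbb A$ does not contain $\p_x$ (respectively, if $\mathbb A=0$), the estimate holds for fixed $x$ (respectively, for fixed $(x,z)$). If an additional source $F^\circ$ is put in the equation for one component $W^\circ$, then
\begin{equation}\label{hyp}
\ul W\lesssim\ul{\mu^{-1}F}+\|\mu^{-1/4}(|x|^{1/2}F^\circ,W^\circ)\|_\cN .
\end{equation}
\end{lemma}

\begin{proof}
The function $W_\alpha$ satisfies the same system with $\p_t$ replaced by $\p_t+Kn$, up to a commutator. Since $\mathbb A$ has constant coefficients, the commutator contains only $(t,y)$-derivatives. For $1\le n'\le n$ we have
\[
\binom n{n'}\frac{n'!^s(n-n'+1)!^s}{n!^s}=\binom n{n'}^{1-s}(n-n'+1)^s\le n .
\]
So the commutator is bounded by $C\mu_\alpha\sum_{\alpha'\ne0}|(A_0,A_2)_{\alpha'}|\,|W_{\alpha''}|$ with $|\alpha''|=n-n'+1\le n$. The sum carries a factor $1/K$.

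Multiply the equation by $e^{-2Kt}W_\alpha$, or by $e^{-2Kt}\omega^2W_\alpha$, and integrate. The time weights give a positive term of size $\mu_\alpha|W_\alpha|^2$. It absorbs the derivatives of $A_0,A_2$, the derivative of $\omega$ (as $c_*$ is small) and the commutator. The source $F^\circ$ is estimated with $\int\omega^2|x|^{-1/2}dx\lesssim\mu_\alpha^{-1/2}$. This proves both estimates. For existence, truncate $\mathbb A$ to finitely many Fourier modes, which makes it bounded and skew-adjoint, and pass to the limit in the $L^2$ estimate.
\end{proof}

\begin{lemma}\label{lell}
Let $\mathsf C=\mathsf C(V)$ be a $2\times2$ Gevrey matrix function such that $\mathsf C(V^0)$ has no real eigenvalues. If $F\in L^2$ satisfies $\p_x(Z_zF)+\p_z(\mathsf CF)=g$ and $\delta$ is small, then
\[
\ul{\nabla_{x,z}F}\lesssim\ul g+\ul{\lambda F},\qquad \|\nabla_{x,z}F\|_\cH\lesssim\|g\|_\cH+\|F\|_\cH .
\]
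\end{lemma}

\begin{proof}
Let $\mathsf C_0=\mathsf C(V^0)$ and $\mathsf PF=F_x+\mathsf C_0F_z+\langle F\rangle$, where $\langle F\rangle$ is the mean over $\T^2$. By Plancherel's theorem, $\mathsf P$ is an isomorphism $H^1(\T^2)\to L^2(\T^2)$ and $L^2(\T^2)\to H^{-1}(\T^2)$. As a multiplier in the frequency $\xi$ dual to $x$, with values in the operators on $L^2_{t,y,z}$, the operator $\nabla\mathsf P^{-1}$ has $i$-th derivatives $O(|\xi|^{-i})$. Its dyadic pieces thus have uniformly integrable kernels, so it is bounded on $\cH$. Hence $\mathsf P$ is also an isomorphism from $\{F,\nabla F\in\cH\}$ to $\cH$. These bounds do not depend on $\delta$.

By \eqref{small}, the operator $F\mapsto\p_x((Z_z-1)F)+\p_z((\mathsf C-\mathsf C_0)F)$ is small between each of the three pairs of spaces. A Neumann series gives the regularity of $F$ and the estimates for $\alpha=0$. For the first estimate we apply this to $\omega F$. For $F_\alpha$ the Leibniz rule adds terms with $F_{\alpha-\alpha'}$, $\alpha'\neq0$, and their first derivatives. They carry a factor $1/K$ and are absorbed.
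\end{proof}

\subsection{Solution of the principal system}

Define
\begin{align*}
\mathsf N&=\|(\lambda^{-1}f_1,\lambda^{-1}\vartheta,r_1,r_0)\|_\cH+\|(\lambda^{-1}f^\flat,r^\flat)\|_\cB,\\
\mathsf S&=\|(\lambda\psi,\beta',q')\|_\cA+\|\p_x(\psi_1,\lambda^{-1}\beta_1',\lambda^{-1}q')\|_\cH .
\end{align*}

\begin{proposition}\label{pmodel}
If $\mathsf N$ is finite, system \eqref{m1}--\eqref{m3} has a unique solution, and $\mathsf S\preceq\mathsf N$.
\end{proposition}

\begin{proof}
We first prove the estimate.

\emph{Step 1. Energy inequality.} Apply $\p_0$ to \eqref{m2} and \eqref{m3}:
\begin{align}
\kappa_z+Z_z(\nu\kappa_y-\p_0\theta)&=\p_0r+\fm\psi_y+\fm\theta,\label{m2'}\\
\p_x\kappa_1+\mathsf g\cdot\kappa_y-\p_0\zeta&=\p_0r_0+\fm\psi_y+u_x\p_y\psi_1 .\label{m3'}
\end{align}
Together with \eqref{m1}, this is a system of the type in Lemma \ref{lhyp} for $W=(\kappa,\sigma,Z_zq')$. Here
\[
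\mathbb AW=\bigl(\sigma_z+\be_1\p_x(Z_zq'),\ \kappa_z,\ \p_x\kappa_1\bigr),
\]
and $A_0$ is the positive definite matrix of the map $W\mapsto(Z_z\pi,-Z_z\theta,-\zeta)$. Lemma \ref{lhyp}, applied to $\p_0\psi=\kappa$, gives $\ul{\lambda\psi}\preceq\ul W$. So the terms $\fm\psi_y$ and $\fm W$ are absorbed. Taking $F^\circ=u_x\p_y\psi_1$ in \eqref{hyp}, we obtain
\begin{equation}\label{st1}
\ul W\preceq\mathsf N+\|\lambda^{-1/4}(\lambda\psi_1,q')\|_\cN .
\end{equation}

\emph{Step 2. The components $F=(q',\beta_1')$.} Let $\mathsf X=\ul W+\mathsf N$. Equations \eqref{m2}, \eqref{m3} and the last two components of \eqref{m1} give
\[
\ul{\psi_z}+\ul{\p_x\psi_1}+\ul{\lambda^{-1}\p_z(\sigma^\flat,\kappa,\psi_y)}\preceq\mathsf X .
\]
By \eqref{const}, $(\sigma_1,-\zeta)=\mathsf CF+A\,(\sigma^\flat,\kappa,\psi_y)$, with $\mathsf C$ a Gevrey function of $V$. If $\sigma^\flat,\kappa,\psi_y$ vanish, then $(\sigma_1,q')=-(k_{il})(\beta'_1,\zeta)$ with a positive definite $2\times2$ matrix $(k_{il})$, by the concavity of $\cQ$. Hence $\mathsf C$ has the non-real eigenvalues $(k_{12}\pm i\sqrt{\det(k_{il})})/k_{22}$.

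Take the first component of \eqref{m1}, and eliminate $\psi_1$ between \eqref{m3} and the first component of \eqref{m2}. This yields
\begin{equation}\label{CR}
\p_x(Z_zF)+\p_z(\mathsf CF)=(f_1,-\vartheta)+\fm\,\p_{t,y}W+\fm W+\p_z\bigl(A\,(\sigma^\flat,\kappa,\psi_y)\bigr).
\end{equation}
By Lemma \ref{lell}, $\ul{\lambda^{-1}\nabla F}\preceq\mathsf X$. By \eqref{ulsob}, $\|(F,\lambda\psi_1)\|_\cH\preceq\mathsf X$. The last term in \eqref{st1} can now be absorbed, since $\lambda\ge K$. Setting $Y=(F,\p_t\psi_1,\p_y\psi_1)$, we have proved
\begin{equation}\label{st2}
\ul W+\|(Y,\lambda\psi_1)\|_\cH\preceq\mathsf N .
\end{equation}

\emph{Step 3. Estimates on a flux surface.} Let $W^\flat=(\kappa^\flat,\sigma^\flat)$. Freeze $(\kappa_1,\theta_1,q')$, which are linear in $Y$, and take the Legendre transform in the remaining variables. This gives $(\pi^\flat,-\theta^\flat)=A_0^\flat W^\flat+\fm Y$ with $A_0^\flat$ symmetric and positive definite. The last two components of \eqref{m1} and \eqref{m2'} therefore form, for each $x$, a symmetric system
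\begin{equation}\label{flat}
Z_z(A_0^\flat\p_t+A_2^\flat\p_y)W^\flat+J\p_zW^\flat+\fm W^\flat+\fm\psi^\flat_y=g,\qquad \p_0\psi^\flat=\kappa^\flat+g_0 .
\end{equation}
Its coefficients are in $\cM$, the matrix $J$ exchanges $\kappa^\flat$ and $\sigma^\flat$, and
\[
g=(f^\flat,\p_0r^\flat)+\fm\,\p_{t,y}Y+\fm Y,\qquad g_0=0 .
\]
We claim that, for arbitrary $g$ and $g_0$,
\begin{equation}\label{flatest}
\|(W^\flat,\lambda\psi^\flat)\|_{L^2_z}\preceq\|\lambda^{-1}g\|_{H^{-1}}+\|g_0\|_{L^2_z}.
\end{equation}
Indeed, solve $(\p_t+\p_z)g_1=g$. The energy estimate in $H^{-1}$ and the equation give $\|g_1\|_{L^2_z}\preceq\|\lambda^{-1}g\|_{H^{-1}}$. The function $W^\flat-Jg_1$ satisfies \eqref{flat} with a source bounded by $\|\lambda g_1\|_{L^2_z}$, so Lemma \ref{lhyp} proves the claim.

By \eqref{st2} and \eqref{flatest}, $\|(W^\flat,\lambda\psi^\flat)\|_\cN\preceq\mathsf N$. Next, $(\Delta W^\flat,\Delta\psi^\flat)$ satisfies \eqref{flat} with $g_0=-\Delta u\,\psi^\flat_y$ and with $g$ replaced by
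\begin{equation}\label{diff}
\Delta(f^\flat,\p_0r^\flat)+\fm\,(\p_{t,y}\Delta Y,\Delta Y)+\Delta\fm\,(\p_{t,y}Y,Y,\p_{t,y}W^\flat,W^\flat,\psi^\flat_y).
\end{equation}
The first inequality in \eqref{dm} then gives $\|(W^\flat,\lambda\psi^\flat)\|_\cH\preceq\mathsf N$.

\emph{Step 4. Derivatives in $\cH$.} We now have $\|(W,\theta,\zeta,\lambda\psi)\|_\cH\preceq\mathsf N$. By \eqref{m2} and \eqref{m3}, the same bound holds for $\psi_z$ and $\p_x\psi_1$, and hence for $\lambda^{-1}\p_z(\kappa,\psi_y)$. Since $\pi=\fm\kappa+A\theta$, Lemma \ref{lprod} bounds $\pi$ in $\cH$. Then \eqref{m1} bounds $\lambda^{-1}\sigma^\flat_z$ in $\cH$. The terms $\fm\,\p_{t,y}W+\fm W$ in \eqref{CR} stand for $Z_z(\p_0\pi_1+\nu\p_y\sigma_1+\mathsf g_1q'_y)$, so the whole right-hand side of \eqref{CR} is now controlled in $\cH$. Lemma \ref{lell} gives $\|\lambda^{-1}\nabla F\|_\cH\preceq\mathsf N$.

\emph{Step 5. Lipschitz bound in the metric $d$.} By Step 4, $Y$, $W^\flat$ and $\lambda\psi^\flat$ are bounded in $L^\infty_xH^1$, and $[\lambda^{-1}Y]_{L^2_z}\preceq\mathsf N$. We apply \eqref{flatest} to \eqref{diff} once more, this time with the second inequality in \eqref{dm} and the $\cB$-norms of the data. The result is $[\lambda^{-1}(W^\flat,\lambda\psi^\flat)]_{L^2_z}\preceq\mathsf N$. Since $\beta'=A\,(W^\flat,Y,\psi_y)$, we conclude that $\mathsf S\preceq\mathsf N$. This also proves uniqueness.

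\emph{Step 6. Existence.} Replace $u$ in $\p_0$ by its mollification in $x$. The mollified coefficient satisfies the same bounds uniformly, because mollification preserves the majorant $|x|^{-1/2}$ up to a constant. Now $u_x$ is bounded, and we solve \eqref{m1}, \eqref{m2'}, \eqref{m3'}, $\p_0\psi=\kappa$ in $L^2$ by iterating Lemma \ref{lhyp}. To see that the iteration converges, insert an additional weight $e^{-Lt}$. This replaces $\mu$ by $\mu+L$. The loop $\psi\to W\to\psi$ then has norm $O(\sup_\alpha\lambda_\alpha(\mu_\alpha+L)^{-2})$, which tends to zero as $L\to\infty$ because $s<2$.

Equations \eqref{m2'} and \eqref{m3'} give $\kappa_z,\p_x\kappa_1\in L^2$, and hence $\psi_z,\p_x\psi_1\in L^2$. The defects in \eqref{m2} and \eqref{m3} are flat and are annihilated by $\p_0$, so they vanish. Steps 1--5 apply to this solution, with constants independent of the mollification. A weak limit is the desired solution.
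\end{proof}

\section{Well-posedness of the linearized problem}\label{s5}

\begin{theorem}\label{tlin}
For every basic state and every flat $\mathbf f$ with $\|\mathbf f\|_{\cY,5}<\infty$, the problem
\[
\mathbb F'(\bu)\bu'=\mathbf f,\qquad b'|_{\Gamma_*}=0,
\]
has a unique flat solution with $\|\bu'\|_{\cX,0}<\infty$. It satisfies $\|\bu'\|_{\cX,0}\lesssim\|\mathbf f\|_{\cY,5}$.
\end{theorem}

\begin{proof}
Consider tuples $\mathbf x=(\psi,\beta',q',\varphi',\hat b)$ with $\hat b|_{\Gamma_*}=0$, normed by
\[
\|\mathbf x\|=\mathsf S+\|\lambda^{1/2}\varphi'\|_\cL+c_1\|\lambda^{1/2}\hat b\|_\cL ,
\]
where $c_1>0$ is small and depends on $\delta$. Given $\mathbf x$, we evaluate the additional source terms of Lemma \ref{llin}, with $\hat b$ in place of $b'$ in $\iota b'_t$ and $\iota b'_y$. Since $\hat b$ vanishes on $\Gamma_*$, we have $\|\iota\hat b\|_\cL\lesssim\|\hat b\|_\cL$. So each $V'$ satisfies one of the bounds
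\[
\|V'\|_\cA\lesssim\|\mathbf x\|,\qquad \|V'\|_\cL\lesssim\|\lambda^{1/2}\mathbf x\| .
\]
By Lemma \ref{lprod}, all terms in \eqref{rem} are $\preceq\|\lambda^{1/2}\mathbf x\|$ in $\cB$. The same bound holds in $\cH$ for $Z_{xz}q'-Z'_zq_x$, and for the contribution to $\vartheta$, which is
\[
\p_x\beta_1\,Z'_z-\p_z\beta_1\,Z'_x+\p_z\cO .
\]
The terms added to $r$ and $r_0$ are $\preceq\|\lambda^{-1/2}\mathbf x\|$ in $\cB$ and $\cH$ respectively. Thus the additional sources have $\mathsf N\preceq\|\lambda^{-1/2}\mathbf x\|$.

Let $(\psi^*,\beta^*,q^*)$ solve the principal system with these sources added to $\mathbf f$. By Proposition \ref{pmodel},
\begin{equation}\label{S*}
\mathsf S^*\lesssim K^{-1/4}\|\mathbf x\|+\|\lambda\mathbf f\|_\cY .
\end{equation}
Put $\Theta^*=\psi^*+\beta Z'$, and let $b^*$ be its third component. By \eqref{m2},
\begin{equation}\label{Thz}
\Theta^*_z=r+Z_z\beta^*+\beta Z'_z .
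\end{equation}
The rough term $\beta_zZ'$ has cancelled. We estimate $b^*-Z'=\psi_3^*+(\beta_3-1)Z'$ and its $z$-derivative in $L^\infty$ by \eqref{Thz}, \eqref{sob} and \eqref{small}. The same formulas bound its difference in $x$:
\[
\|\Delta(b^*-Z')\|_{H^1}\lesssim d\,(\mathsf S^*+\|\varphi'\|_\cL+\|\mathbf f\|_\cY).
\]
Using \eqref{sob} again, we obtain
\begin{equation}\label{front}
\|\lambda^{1/2}(b^*-Z')\|_\cL\le(C_0\delta+CK^{-1/2})\|\lambda^{1/2}\varphi'\|_\cL+C(\mathsf S^*+\|\mathbf f\|_\cY),
\end{equation}
with $C_0$ independent of $\delta$. Along $\Gamma_*$ we have $d\le2|z-z'|$. So the trace on $\Gamma_*$ is bounded on $\cL$ by an absolute constant. Define
\[
\varphi^*=\varphi'-b^*|_{\Gamma_*}=-(b^*-Z')|_{\Gamma_*},\qquad \hat b^*=b^*-\chi_1\,b^*|_{\Gamma_*}.
\]
By \eqref{S*} and \eqref{front}, the affine map $\mathbf x\mapsto\mathbf x^*$ is a contraction if we choose $\delta$, then $c_1$, and then $1/K$ small enough. At its fixed point, $b^*|_{\Gamma_*}=0$ and $\hat b=b^*$. By Lemma \ref{llin} we have a solution. Formula \eqref{Thz} gives $\Theta'_z\in\cR$, so $\bu'\in\cX$, and the estimate follows by taking $k=3$. Conversely, every solution defines a fixed point of the same map at the index $k=-3$. This proves uniqueness.
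\end{proof}

\section{Existence and uniqueness for the nonlinear problem}\label{s6}

\subsection{Solution near the tangency curve}

\begin{proposition}\label{pnewton}
For large $K$, problem \eqref{torus} has a solution on $[0,1/K]$ which is Gevrey in $(t,y)$ with values in $\cX$. Two such solutions coincide for small $t$.
\end{proposition}

\begin{proof}
Lowering the radius by $\eta$ absorbs any fixed power of $\lambda$, at the cost of a power of $K/\eta$. By Sobolev's inequality in $(t,y)$ it also converts $L^2$ norms into suprema. Let $\varrho_i=1+2^{-i}$. Theorem \ref{tlin} therefore gives, with an absolute constant $L$,
\begin{equation}\label{inv}
\|\mathbb F'(\bu)^{-1}\mathbf f\|_{*,\varrho_{i+1}}\le(2^{i+3}K)^L\|\mathbf f\|_{\cY,0}^{(\varrho_i)}
\end{equation}
for basic states of radius $\varrho_i$, where the superscript indicates the radius. By \eqref{struct}, Lemma \ref{lprod} and the composition property applied to second derivatives,
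\begin{equation}\label{quad}
\|\mathbb F(\bu+\bu')-\mathbb F(\bu)-\mathbb F'(\bu)\bu'\|^{(\varrho)}_{\cY,0}\lesssim\|\bu'\|_{*,\varrho}^2
\end{equation}
whenever $\bu$ and $\bu+\bu'$ are basic states.

Put $\bu_0=\bu^a$ and $\bu_{i+1}=\bu_i-\mathbb F'(\bu_i)^{-1}(\mathbb F(\bu_i)-\mathbf f^a)$, and let
\[
e_i=(2^{i+4}K)^{3L}\|\mathbb F(\bu_i)-\mathbf f^a\|^{(\varrho_i)}_{\cY,0}.
\]
By Taylor's formula in $t$, a fixed flat Gevrey function has norms $O(K^{-M})$ for every $M$. So $e_0\le1/2$ for large $K$. By \eqref{inv} and \eqref{quad}, $\|\bu_{i+1}-\bu_i\|_{*,\varrho_{i+1}}\le e_i$ and $e_{i+1}\le e_i^2$. Since $\sum2^{-2^i}<1$, all iterates are basic states, and they converge at radius $1$ to a solution.

Given two solutions, increase $K$ so that both are basic states of radius $2$. Their difference $\bu'$ has norm $O(K^{-M})$. By \eqref{inv} and \eqref{quad}, $\|\bu'\|_{*,\varrho_{i+1}}\le C(2^{i+3}K)^L\|\bu'\|^2_{*,\varrho_i}$ for all $i$. For large $K$ this forces $\bu'=0$.
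\end{proof}

In $Q$ we have $X_x=h+Z_x\beta_1$ and $\Theta_z=Z_z\beta$. By \eqref{small}, the maps $(x,y,z)\mapsto(X,y,Z)$ and $(y,z)\mapsto(a,b)$ are close to the identity in the Lipschitz norm. Also $\cA\subset C^0\cap W^{1,r}$ for $r<2$. So $\bu$ generates a weak solution of \eqref{mhd}, as explained in Section \ref{s2}.

\begin{lemma}\label{lhold}
This solution has $(p,v,H)\in C^{1/2}$.
\end{lemma}

\begin{proof}
The functions are smooth in $(t,y)$ and $H^1$ in $z$, so only the $x$-direction needs attention. Fix $(t,y)$. All entries of $V$ other than $\beta,q$ have differences $O(d)$ in $L^\infty_z$. The inequality $\|g\|_{L^\infty_z}^2\lesssim\|g\|_{L^2_z}\|g\|_{H^1}$ gives $|\Delta(\beta_1,q)|\lesssim|x-x'|^{1/2}$ and $|\Delta V|^2\lesssim d$.

The last two components of \eqref{struct} read $B\,\mathsf U_z=g$, where $B=(B^z)^\flat$ and $\|\Delta g\|_{L^1_z}\lesssim d$. Therefore
\[
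\p_z(B\,\Delta\mathsf U)=\Delta g-\Delta B\,\mathsf U_z+B_z\Delta\mathsf U
\]
is $O(d)$ in $L^1_z$. Since also $\|\Delta\mathsf U\|_{L^2_z}\lesssim d$, we get $|B\Delta\mathsf U|\lesssim d$. By the proof of Lemma \ref{llin}, the derivative $B\,\p\mathsf U/\p\beta^\flat$ equals $\p\sigma^\flat/\p\theta^\flat$ at fixed $(\kappa,\theta_1,q')$. This matrix is negative definite. Taylor's formula now gives $|\Delta\beta^\flat|\lesssim d+|x-x'|^{1/2}\lesssim|x-x'|^{1/2}$.
\end{proof}

\subsection{Solution away from the tangency curve}

We use the following theorem of Wang and Xin \cite[Theorem 2.1]{WX}. Consider \eqref{mhd}, \eqref{jump} in $\T^2\times(-1,1)$, with $v=0$ on the walls and with an initial interface which is a smooth graph. Let $M\ge4$, and let the data be $H^M$ on each side. Assume that $p_0,\rho_0$ have positive lower bounds, $\dv H_0=0$, $H_0$ is transversal to the interface and the walls, and the compatibility conditions hold up to order $M-1$. Then there is a local solution with $\p_t^i(p,v,H)\in L^\infty_tH^{M-i}$, $0\le i\le M$, in Lagrangian coordinates on each side.

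\begin{lemma}\label{ltrans}
For every $P_0\notin\cC$ there is a piecewise $C^3$ solution with the data $U_0$ near $(0,P_0)$.
\end{lemma}

\begin{proof}
For $P_0\notin\Gamma_0$ this is the classical theory of symmetric hyperbolic systems. Let $P_0\in\Gamma_0\setminus\cC$. After a rotation and a Galilean transformation, the tangent plane at $P_0$ is horizontal and $v_0(P_0)=0$. It suffices to extend the local data to data as in the theorem above, with $M=7$.

Take labels $(x,a,b)$ with $\Gamma_0=\{b=0\}$ and $G_0\cdot\nabla=\p_b$. The motion $\eta(t,x,a,b)$ satisfies
\[
m\eta_{tt}+\tau\nabla q-\p_b(\eta_b/\tau)=0,\qquad \tau=|\det\nabla\eta|/\varpi(x,a),
\]
and $\dv H=0$ is automatic in this form. The coefficient of $-\eta_{bb}$ is the matrix of the positive definite form $\xi\mapsto\cW''[\xi,\tau\,\xi\cdot\nabla b]$. So $\{b=0\}$ is noncharacteristic. The compatibility conditions say that $[\eta]=[\eta_b]=0$ as formal series in $t$.

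After a dilation of space and time, $(\eta,\eta_t)|_{t=0}$, $\varpi$ and $m^\pm$ are as close as we like, in any fixed $C^k$ norm on a fixed ball, to a linear map, zero and constants. Cut them off to these values outside the ball. Compute the formal series $\eta^+$. Then solve the noncharacteristic problem for $\eta^-$ formally in $b$, with the Cauchy data of $\eta^+$. The resulting Taylor coefficients in $b$ of $(\eta^-,\eta^-_t)|_{t=0}$ are local expressions in the data. They agree with those of the cut-off data near the origin and outside the ball, and are close to them elsewhere. We correct the data on the minus side by a polynomial in $b$ times a cut-off, so as to match these coefficients to high order. The new data are compatible to any prescribed order. They are unchanged near $P_0$ and piecewise constant outside a ball, so after rescaling they fit into the slab.
\end{proof}

\subsection{Local uniqueness away from the tangency curve}

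\begin{lemma}\label{luniq}
Let $P_0\notin\cC$, and let $\bar U$ be a piecewise $C^3$ solution near $(0,P_0)$, with inverse flow map $\bar\Lambda$. Let $U$ be another solution with the same data. Assume that $p,v,H$ and a map $\Lambda$ lie in $C^0\cap W^{1,1}$, and that $D\Lambda=0$, $\Lambda|_{t=0}={\rm id}$ and $S=S_0\circ\Lambda$. If $P_0\in\Gamma_0$, assume also that $\Lambda$ is Lipschitz, $\nabla\Lambda\to I$ uniformly as $t\to0$, and $G\cdot\nabla\Lambda=G_0\circ\Lambda$. Then $U=\bar U$ and $\Lambda=\bar\Lambda$ near $(0,P_0)$.
\end{lemma}

\begin{proof}
We treat $P_0\in\Gamma_0$. The other case is the same without boundary terms. Compose $\Lambda$ and $\bar\Lambda$ with a chart in which $\Gamma_0$ is given by the vanishing of the third coordinate, and put $\xi=\bar\Lambda-\Lambda$. By \cite[Proposition 2.2]{MTT1}, $\nabla\bar v$ has no jump. So $\bar v$ and $\bar\Lambda$ are $C^{1,1}$.

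Extend $\bar p^\pm$ and $\bar H^\pm$ smoothly across the interface of $\bar U$, and let $\bar m^\pm=m_0^\pm\circ\bar\Lambda$. Let $\Omega^\pm=\{\pm\Lambda_3>0\}$ and $\Gamma=\{\Lambda_3=0\}$. In $\Omega^\pm$ we denote by a hat the difference between $p,v,H,q$ and $\bar p^\pm,\bar v,\bar H^\pm,\bar q^\pm$, and we put $\hat U=(\hat p,\hat v,\hat H)$. There the extended state satisfies the equations up to $O(|\xi|)$, because $|\bar\Lambda_3|\le|\xi|$ between the two interfaces. Also $m-\bar m^\pm=O(|\xi|)$. Hence, up to $O(|\hat U|+|\xi|)$,
\[
\rho D\hat v+\nabla\hat q=H\cdot\nabla\hat H,\qquad D\hat H+H\dv\hat v=H\cdot\nabla\hat v,\qquad D\hat p+\gamma p\dv\hat v=0 .
\]
Let
\[
\Pi=\frac{p-\bar p-\gamma\bar p\bigl((p/\bar p)^{1/\gamma}-1\bigr)}{\gamma-1}\asymp\hat p^2,\qquad E=\tfrac12\rho|\hat v|^2+\tfrac12|\hat H|^2+\Pi .
\]
Using $\gamma p\Pi_p-\Pi=\hat p$ and $\hat q=\hat p+H\cdot\hat H-\frac12|\hat H|^2$, we obtain in $\Omega^\pm$
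\begin{equation}\label{rel}
\p_tE+\dv\bigl(Ev+\hat q\hat v-(\hat v\cdot\hat H)H\bigr)=O(|\hat U|^2+|\xi|^2).
\end{equation}
No derivative of $U$ appears on the right. Moreover,
\begin{equation}\label{xi}
D\xi=(\hat v\cdot\nabla)\bar\Lambda,\qquad |G\cdot\nabla\xi|\lesssim|\hat U|+|\xi| .
\end{equation}

Take the weight $\omega=\tilde\chi\,e^{-L(t+c_2|P-P_0|)}$, where $c_2$ is small and $\tilde\chi\geq0$ is a cut-off equal to $1$ near $(0,P_0)$. Let $I=\iint\omega|\hat U|^2$. The following inequalities hold up to terms $O(L^Me^{-c_3L})$, with $c_3>0$, which come from derivatives of $\tilde\chi$. The first equation in \eqref{xi} gives $L^2\iint\omega|\xi|^2\lesssim I$. Integrating $H\cdot\nabla(\omega|\xi|^2)$ over $\Omega^+$ and using $H\cdot N\neq0$, we then get $L\iint_\Gamma\omega|\xi|^2\lesssim I$.

On $\Gamma$ we have $[\hat v]=0$, $[\hat q]=k_0\xi_3$ and $[\hat H]=k_1\xi_3$, where $k_0,k_1$ are Lipschitz functions of $(t,P)$. So \eqref{rel} gives
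\[
LI\lesssim I+\Bigl|\iint_\Gamma\omega k_0\,\xi_3\,\hat v\cdot N\Bigr|+\Bigl|\iint_\Gamma\omega\,(H\cdot N)\,\xi_3\,k_1\cdot\hat v\Bigr| .
\]
In the coordinates $\bar\Lambda$, the surface $\Gamma$ is a Lipschitz graph $\bar\Lambda_3=\phi(t,\bar\Lambda_1,\bar\Lambda_2)$. On it $\xi_3=\phi$ and $\hat v\cdot N\,dS=\pm|\det\nabla\bar\Lambda|^{-1}\phi_t\,d\bar\Lambda_1d\bar\Lambda_2$. After an integration by parts in $t$, the first integral is $\lesssim L\iint_\Gamma\omega|\xi|^2\lesssim I$.

In the second integral write $k_1\cdot\hat v=k_2\cdot D\xi$ with $k_2$ Lipschitz. Up to sign, the integral equals
\[
\iint_{\Omega^+}\tau^{-1}G\cdot\nabla(\omega\,\xi_3\,k_2\cdot D\xi).
\]
The operators $D$ and $G\cdot\nabla$ commute, and $D$ preserves the measure $\tau^{-1}dP\,dt$. In the term containing $G\cdot\nabla D\xi$ we therefore integrate by parts with respect to $D$. By \eqref{xi}, the result is $\lesssim\iint\omega(|\hat U|+L|\xi|)^2\lesssim I$.

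Thus $LI\lesssim I+L^Me^{-c_3L}$. Letting $L\to\infty$ gives $\hat U=0$ near $(0,P_0)$, and then $\xi=0$.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}

\emph{Existence.} The solution of Proposition \ref{pnewton} satisfies the hypotheses of Lemma \ref{luniq} at all points of its tube off $\cC$. Indeed, $\Lambda=\Xi\circ\Lambda_0(x,a,b)$. The points of $\Gamma_0\setminus\cC$ in the tube have $x\neq0$. Near them $\Theta$ is continuous in $t$ with values in the Lipschitz functions, and it is $C^1$ at $t=0$.

By Lemma \ref{luniq}, the solutions of Lemma \ref{ltrans} agree near $t=0$ with each other and with the solutions in the tubes. Far away we use the constant solution. Cover the complement of the tubes corresponding to $\frac14Q$ by finitely many of these neighborhoods. By compactness the solutions glue to an admissible solution on some interval $[0,T]$. Its regularity follows from Lemma \ref{lhold} and the remarks before it.

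\emph{Uniqueness.} Let another admissible solution be generated in $Q$ by $\bu_1$. By Lemma \ref{luniq}, for small $t$ the two solutions and their labels agree outside the tubes corresponding to $\frac23Q$. For $|z|\ge\frac34\delta$, the function $\varphi$ is determined by the position of particles on the interface there. For $|x|\ge\frac34\delta$ we have $\chi_1=0$. Hence $\bu_1=\bu$ near $\p Q$. Extended by $\bu$, the function $\bu_1$ solves $\mathbb F(\bu_1)=\mathbf f^a$ on $\T^2$.

It remains to show that $\bu_1-\bu$ is flat. It vanishes at $t=0$. Suppose that it equals $t^k\bu'+O(t^{k+1})$ with $k\ge1$, and let $\psi=\Theta'-\beta Z'$. If $k=1$, the equality of the initial velocities gives $R\psi=0$. If $k\ge2$, the terms of order $t^{k-2}$ in the first line of \eqref{red} give $mR^TR\psi=0$. So $\psi=0$. Then \eqref{gauge} gives $\varphi'=0$, and hence $\Theta'=0$. The other two lines of \eqref{red} give $\beta'=0$ and $q'=0$, since $\p h/\p q\ne0$. Thus the difference is flat, and Proposition \ref{pnewton} completes the proof.\qed

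\section{Formation of a current layer}\label{s7}

We prove Theorem \ref{t2}. On the sphere the data have the same infinite jet as a static solution, so they are compatible. Conditions (H2) and (H3) are clear. Let $\mathrm r$ be the distance from the axis. We take $X=\mathrm r^2-1$, $Z=P_3$ and $Y$ the polar angle. Then $c=1$, $z_0=0$ and $\Lambda_0={\rm id}$.

The problem is invariant under rotations about the axis, and under the reflection $P_3\to-P_3$ combined with $H\to-H$. Averaging the approximate flow map over these symmetries makes $\bu^a$ symmetric, and the Newton iterates inherit the symmetry.

Let $J_v$ and $J_H$ be $\mathrm r$ times the azimuthal components of $v$ and $H$. They do not depend on $y$. The function $J_v$ is even in $z$, and $J_H$ is odd. The azimuthal components of the first two equations in \eqref{nc} are
\begin{equation}\label{az}
mDJ_v=\p_bJ_H,\qquad D(\tau J_H/\mathrm r^2)=\p_b(J_v/\mathrm r^2),
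\end{equation}
where now $D=\p_t+w\p_Z$ and $\p_b=\ell\p_Z$. By continuity in $x$ with values in $L^2_z$, they hold for every $x$.

We claim that $\mathsf a(t)=\p_tJ_v|_{x=z=0}$ does not vanish identically on any interval $[0,T']$. Suppose that it does. Then $J_v=J_H=0$ on $\{x=z=0\}$ for $0\le t\le T'$. At $t=0$ we have $J_H=0$, and $w=0$ because the velocity is azimuthal. Extend $J_H,w$ to $t<0$ as odd functions, and $J_v,\tau,\mathrm r,\ell,Z_z$ as even functions.

On $x=0$, \eqref{az} is then a linear $2\times2$ hyperbolic system in $(t,z)$, with the distinct nonzero speeds $Z_z^{-1}(w\pm\ell/\sqrt{m\tau})$. Its principal coefficients are Lipschitz in $t$. Its eigenvectors have $z$-derivatives in $L^2_zL^\infty_t$, and its lower order coefficients lie in the same space. The energy estimate with $z$ as the evolution variable gives $J_v=0$ for $x=0$, $|t|+C|z|<T'$. But $J_v=\omega_0(\sqrt{1+z^2})>0$ for $t=x=0$ and small $z\neq0$. This contradiction proves the claim.

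Fix a small $t$ with $\mathsf a(t)\ne0$. Let $z>0$ be small, and let $x=0$ or $x=-z^2$. On the segment from $(x,0)$ to $(x,z)$ we have $m=m^-$ or $m=m^+$ respectively, and $w=O(z)$. Since $\p_zJ_v\in L^\infty_xL^2_z$, integrating the first equation in \eqref{az} along the segment gives
\[
J_H(t,0,z)=m^-\mathsf a(t)\,b(t,0,z)+o(z),\qquad J_H(t,-z^2,z)=m^+\mathsf a(t)\,z+o(z).
\]
Here $b(t,0,z)=z(1+O(t))$ and $m^+\ne m^-$. So the two values differ by at least $c_4z$, for some $c_4>0$ and all small $z$. The two points are joined, in the exterior of $\Gamma(t)$, by a curve of length $O(z^2)$. Hence $H$ is not H\"older continuous there with any exponent greater than $1/2$, and $\nabla J_H$ is unbounded. Since $|\nabla J_H|/\mathrm r$ is the modulus of the poloidal part of $\nabla\times H$, the proof is complete.\qed

\end{document}
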